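\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\ov{\overline}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\cL{\mathcal L}
\def\fN{\mathfrak N}
\def\tN{\widetilde N}
\def\sq{\mathrm{Sq}}
\def\Ext{\mathrm{Ext}}
\def\Tot{\mathrm{Tot}}
\def\Hom{\mathrm{Hom}}

\title[Stiefel--Whitney numbers of singular spaces]{Stiefel--Whitney numbers of singular spaces and gaps in intersection cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

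\begin{document}

\begin{abstract}
Goresky and Pardon defined some characteristic numbers of singular spaces by multiplying Wu classes in intersection cohomology. We show that \emph{all} Stiefel--Whitney numbers extend, as bordism invariants, to the pseudomanifolds whose links have no mod~$2$ intersection cohomology in the middle third of degrees. Unoriented bordism is a retract of the bordism theory of these spaces. If the links have only $g$ vanishing middle groups, all Stiefel--Whitney numbers still extend in dimensions less than $4(g+1)$.

For isolated singularities the middle fifth is enough: a closed $m$-manifold which does not bound has mod~$2$ homology in some degree between $2m/5$ and $m/2$.

The constants $1/3$ and $2/5$ are optimal. We also prove that $1/3$ remains the exact threshold, in arbitrarily high codimension, for the Steenrod squares to preserve the perversity.
\end{abstract}

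\maketitle

By a theorem of R.~Thom \cite{Th}, the Stiefel--Whitney numbers of a closed manifold determine its unoriented bordism class. On a singular space, characteristic classes live in homology and cannot be multiplied. M.~Goresky \cite{Go} constructed Steenrod squares and Wu classes $v_i$ in intersection cohomology. On a mod~$2$ Witt space two Wu classes can be multiplied. This gives the Euler characteristic mod~$2$, which is the only bordism invariant of these spaces (\cite[p.~498]{Go}, \cite{Fr}). By restricting the singularities further, M.~Goresky and W.~Pardon \cite{GP} obtained numbers such as $v_{2k}\sq^1v_{2k}$ and $v_1^{n-2i}v_i^2$. They conjectured that $\sq^i$ raises the perversity by at most $i$, and D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e proved this in \cite{CST}. Behind these works lies the question of which singular spaces carry which Stiefel--Whitney numbers. (For a variant concerning real algebraic varieties, see \cite{To} and \cite{Mc}.)

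We study this question for \emph{$\ov p$-duality spaces}, the pseudomanifolds on which a perversity $\ov p$ and its complement $\ov t-\ov p$ give the same intersection cohomology. Equivalently, the intersection cohomology of each link has a gap around the middle degree, of length $c-2-2\ov p(c)$ in codimension $c$. As $\ov p$ grows, these spaces interpolate between mod~$2$ homology manifolds and Witt spaces. We denote their bordism groups by $\Omega^{\ov p}_*$, and those of smooth manifolds by $\fN_*$.

Theorem~\ref{thm:range} is the general result. Let $d$ be a power of two, and suppose that each link has either a gap of length $d/2$ or a gap covering its middle third. Then every Stiefel--Whitney number of dimension less than $4d$ extends to a bordism invariant, given by a formula in Wu classes and Steenrod squares. In Theorem~\ref{thm:third} we deduce that, for $3\ov p\le\ov t$, all Stiefel--Whitney numbers extend in all dimensions and $\fN_*(-)$ is a retract of $\Omega^{\ov p}_*(-)$. To our knowledge, among duality spaces this was known only for $\ov p=\ov 0$.

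Theorem~\ref{thm:fivehalves} treats isolated singularities. It is a statement about manifolds: \emph{a closed $m$-manifold with no mod~$2$ homology in the degrees $2m/5\le i\le m/2$ is a boundary}. It has the same constant as J.~M.~Boardman's five halves theorem on involutions \cite{Bo}, and we have not found it in the literature.

The Wu manifold shows that $2/5$ is optimal, and bundles of projective planes show that $1/3$ is optimal. The latter examples come from elements of Hopf invariant one. One might therefore expect Adams' theorem \cite{Ad2} to give the Steenrod squares more room in high codimension. Theorem~\ref{thm:crossing} shows that it does not: for every $\varepsilon>0$, a Steenrod square can jump over the degrees between $(\frac13+\varepsilon)m$ and $(\frac23-\varepsilon)m$ in a manifold of arbitrarily large dimension~$m$.

Two points of the method deserve mention. First, we never multiply more than two Wu classes at once. We regard $\sq^e$ and multiplication by $v_e$ as \emph{operators}. The bound of \cite{CST} keeps their values in perversity $\ov t-\ov p$, duality brings them back to perversity $\ov p$, and they can then be iterated. For $\sq^1$ this use of duality goes back to \cite{GP}. Second, we need no Adem, Cartan or associativity relation on singular spaces. All relations are used on manifolds, where a Wu relation in degree $d$ lets us dispense with the operators of degree $d$ (Lemma~\ref{lem:key}). This lemma is the heart of Theorems~\ref{thm:range} and~\ref{thm:fivehalves}.

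We do not compute the groups $\Omega^{\ov p}_*$. Also, we prove that a Stiefel--Whitney \emph{number} fails to extend beyond the middle third only by using strata of codimension $4$, $7$ or $13$. In high codimension, our optimality result concerns the squares.

Section~\ref{sec:duality} recalls duality spaces and their Wu classes, and Section~\ref{sec:wu} defines the Wu numbers. Theorems~\ref{thm:range} and~\ref{thm:third} are proved in Section~\ref{sec:main}. Isolated singularities are the subject of Section~\ref{sec:isolated}. Section~\ref{sec:examples} contains the examples, and Section~\ref{sec:crossing} the proof of Theorem~\ref{thm:crossing}.

Homology and cohomology have coefficients in $\F_2$ throughout.

%%%%%%%%%%%%%%%%%%%%
\section{Duality spaces and Wu classes}\label{sec:duality}

This section collects the facts on intersection cohomology that we use. Pseudomanifolds are compact, PL and stratified, without strata of codimension one. They need not be orientable, and boundaries have stratified collars. The top perversity is $\ov t(c)=c-2$, and perversities are compared for $c\ge2$.

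Let $\tN^*_{\ov q}(X)$ be the complex of blown-up cochains of perversity $\ov q$, and $H^*_{\ov q}(X)$ its cohomology. The perverse degree of a cochain never exceeds its degree. We use the following results of \cite[\S\S2--4]{CST}.
\begin{enumerate}[(i)]
\item There are natural products $\cup_i\colon \tN^*_{\ov q}\otimes\tN^*_{\ov r}\to\tN^*_{\ov q+\ov r}$ such that
$$\delta(x\cup_iy)=x\cup_{i-1}y+y\cup_{i-1}x+\delta x\cup_iy+x\cup_i\delta y .$$
\item The formula $\sq^ix=x\cup_{|x|-i}x$ defines natural operations
\begin{equation}\label{eq:bound}
\sq^i\colon H^k_{\ov q}\to H^{k+i}_{\cL(\ov q,i)},\qquad \cL(\ov q,i)=\min(2\ov q,\ov q+i).
\end{equation}
\item For a Goresky--MacPherson (GM) perversity, the blown-up cochains define a complex of soft sheaves which represents Deligne's sheaf, compatibly with products. In particular, the stalk cohomology at a point of codimension $c$ with link $L$ is $H^{\le \ov q(c)}_{\ov q}(L)$.
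\end{enumerate}

Let $W$ have dimension $k$ and boundary $X$, possibly empty. We write $H^*_{\ov q}(W,X)$ for the compactly supported cohomology of $W\setminus X$. By (iii) and \cite[\S5.3]{GM}, for a GM-perversity $\ov q$ the pairing
\begin{equation}\label{eq:duality}
H^i_{\ov t-\ov q}(W)\otimes H^{k-i}_{\ov q}(W,X)\to H^k_{\ov t}(W,X)\xrightarrow{\int_W}\F_2
\end{equation}
is perfect. The restriction $\rho\colon H^*_{\ov q}(W)\to H^*_{\ov q}(X)$ and the connecting map $\partial\colon H^*_{\ov q}(X)\to H^{*+1}_{\ov q}(W,X)$ satisfy
\begin{equation}\label{eq:stokes}
\partial\rho=0,\qquad \partial(\rho y\cdot x)=y\cdot\partial x,\qquad \int_W\partial x=\int_Xx .
\end{equation}

\begin{definition}
Let $\ov p$ be a GM-perversity with $2\ov p\le\ov t$. A pseudomanifold is a \emph{$\ov p$-duality space} if the link $L$ of each stratum of codimension $c$ satisfies
$$H^i_{\ov p}(L)=0\quad\text{for}\quad \ov p(c)<i\le c-2-\ov p(c).$$
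We denote by $\Omega^{\ov p}_n(Y)$ the unoriented bordism group of closed $n$-dimensional $\ov p$-duality spaces with a map to $Y$, the bordisms being $\ov p$-duality spaces too. For $Y$ a point we write $\Omega^{\ov p}_n$.
\end{definition}

The lower middle perversity gives the mod~$2$ Witt spaces. The perversity $\ov p(c)=\lfloor (c-2)/3\rfloor$ gives the spaces whose $m$-dimensional links have $H^i_{\ov p}(L)=0$ for $m/3\le i\le 2m/3$.

\emph{From now on, $\ov p$ is a GM-perversity with $2\ov p\le \ov t$.} If $W$ is a $\ov p$-duality space, so are its boundary and its links. By (iii) and induction on the depth, the natural map
\begin{equation}\label{eq:iso}
H^*_{\ov p}(W)\to H^*_{\ov t-\ov p}(W)
\end{equation}
is an isomorphism. Following \cite{Go}, we use (\ref{eq:duality}) and (\ref{eq:iso}) to define the \emph{Wu class} $v_i(W)\in H^i_{\ov p}(W)$ by
$$\int_W v_i(W)\,x=\int_W\sq^ix\qquad\text{for all }x\in H^{k-i}_{\ov p}(W,X).$$
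The right-hand side makes sense because $2\ov p\le\ov t$. The next fact is known (\cite{Go}, \cite{GP}); we recall its proof.

\begin{lemma}\label{lem:restrict}
We have $\rho(v_i(W))=v_i(X)$.
\end{lemma}

\begin{proof}
Let $\tilde x$ be a cochain on $W$ which extends a cocycle $x$ of the collar, and set $l=|x|-i$. By (i),
$$\delta(\tilde x\cup_l\tilde x+\tilde x\cup_{l+1}\delta\tilde x)=\delta\tilde x\cup_{l+1}\delta\tilde x .$$
Hence $\partial\,\sq^ix=\sq^i\partial x$ in perversity $\ov t$. With (\ref{eq:stokes}) we get
$$\int_X\rho(v_i(W))\,x=\int_Wv_i(W)\,\partial x=\int_W\sq^i\partial x=\int_X\sq^ix. \qedhere$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Wu numbers}\label{sec:wu}

We now turn squares and Wu classes into endomorphisms of $H^*_{\ov p}$. The letter $d$ always denotes a power of two.

\begin{definition}\label{def:level}
The perversity $\ov p$ is \emph{of level $d$} if $\cL(\ov p,e)\le\ov t-\ov p$ for every power of two $e<d$.
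\end{definition}

For $d=1$ there is no condition. For $d\ge2$ it means that, for each $c$,
$$3\ov p(c)\le c-2\qquad\text{or}\qquad c-2-2\ov p(c)\ge d/2 .$$

Let $\ov p$ be of level $d$, let $W$ be a $\ov p$-duality space, and let $e<d$ be a power of two. Cochains of degree at most $e$ have perverse degree at most $e$, so $H^e_{\min(\ov p,e)}(W)=H^e_{\ov p}(W)$. Multiplication by $v_e(W)$ therefore sends perversity $\ov p$ to $\ov p+\min(\ov p,e)=\cL(\ov p,e)$. By (\ref{eq:bound}), so does $\sq^e$. Composing with
$$H^*_{\cL(\ov p,e)}(W)\to H^*_{\ov t-\ov p}(W)\xleftarrow{\ \cong\ }H^*_{\ov p}(W),$$
we obtain two operators $V_e$ and $S_e$ of degree $e$ from $H^*_{\ov p}(W)$ to itself. A \emph{word of level $d$} is a word, possibly empty, in the letters $V_e$ and $S_e$ with $e<d$.

\begin{definition}
The \emph{Wu numbers of level $d$} of a closed $n$-dimensional $\ov p$-duality space $X$ are the numbers
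$$\int_X\theta(v_i)\cdot\theta'(v_j)\in\F_2,$$
where $\theta$ and $\theta'$ are words of level $d$ and the total degree is $n$.
\end{definition}

The numbers quoted in the introduction from \cite{Go} and \cite{GP} have level $1$ and $2$, respectively.

\begin{proposition}\label{prop:invariance}
If $\ov p$ is of level $d$, each Wu number of level $d$ defines a homomorphism $\Omega^{\ov p}_n\to\F_2$.
\end{proposition}

\begin{proof}
The numbers are additive under disjoint union. Let $X=\partial W$. By naturality and Lemma~\ref{lem:restrict}, $\rho$ commutes with $V_e$ and $S_e$. So $\theta(v_i)\cdot\theta'(v_j)\in H^n_{\ov t}(X)$ is the restriction of the corresponding class of $W$. Its integral vanishes by (\ref{eq:stokes}).
\end{proof}

\begin{remark}
By \cite[\S7]{CST}, the comparison with the intrinsic stratification respects the $\cup_i$-products. Hence the Wu numbers do not depend on the stratification. On a manifold, $S_e$ and $V_e$ are the usual square and the usual multiplication by $v_e$.
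\end{remark}

%%%%%%%%%%%%%%%%%%%%
\section{Extension of the Stiefel--Whitney numbers}\label{sec:main}

We say that a Stiefel--Whitney number of dimension $n$ \emph{extends} to $\ov p$-duality spaces if some homomorphism $\Omega^{\ov p}_n\to\F_2$ agrees with it on closed PL manifolds.

\begin{theorem}\label{thm:range}
Let $\ov p$ be of level $d$. On closed PL $n$-manifolds, each of the following numbers is a linear combination of Wu numbers of level $d$, and therefore extends to $\ov p$-duality spaces:
\begin{enumerate}[(1)]
\item for any $n$, the numbers $w_{i_1}\cdots w_{i_k}v_iv_j$ with $i_1,\dots,i_k<d$;
\item for $n<4d$, every Stiefel--Whitney number.
\end{enumerate}
In particular, $\fN_n\to\Omega^{\ov p}_n$ is injective for $n<4d$.
\end{theorem}

If all gaps have length at least $g$, we may take for $d$ the least power of two greater than $g$. Then (2) covers all $n<4(g+1)$.

\begin{theorem}\label{thm:third}
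If $3\ov p\le\ov t$, every Stiefel--Whitney number extends to $\ov p$-duality spaces. More precisely, the map $\fN_*(Y)\to\Omega^{\ov p}_*(Y)$ has a retraction which is natural in the space $Y$.
\end{theorem}

The proofs rest on two lemmas about $H^*(BO)=\F_2[w_1,w_2,\dots]$. Recall from \cite{MS} that $w=\sq(v)$, and Wu's formula
\begin{equation}\label{eq:wu}
\sq^kw_i=\sum_{t=0}^k\binom{i-k+t-1}{t}w_{k-t}\,w_{i+t}\qquad(k<i).
\end{equation}
Modulo decomposables, $v_{2^s}\equiv w_{2^s}$ and $\sq^kw_i\equiv\binom{i-1}{k}w_{i+k}$. Consequently,
\begin{equation}\label{eq:gen}
w_{2^s+k}\equiv\sq^kv_{2^s}\quad\text{modulo decomposables, for }0\le k<2^s.
\end{equation}

\begin{lemma}\label{lem:R}
Let $H$ be a quotient of $H^*(BO)$ by an ideal stable under the squares. Let $N\subset H$ be a graded subspace which is stable under $\sq^e$, and under multiplication by $v_e$, for every power of two $e<d$. Set
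$$R=\{r\in H\mid rN\subset N\}.$$
Then $N$ and $R$ are stable under $\sq^i$ for all $i<d$, and $R$ is a graded subalgebra containing $H^{<d}$.
\end{lemma}

\begin{proof}
The claim on $N$ follows from the Adem relations. For $r\in R$, $x\in N$ and $i<d$, the Cartan formula reads
$$\sq^ir\cdot x=\sq^i(rx)+\sum_{k<i}\sq^kr\cdot\sq^{i-k}x .$$
So $\sq^ir\in R$ by induction on $i$. Finally, (\ref{eq:gen}) and induction give $w_i\in R$ for $i<d$.
\end{proof}

To a closed $n$-manifold $M$ we attach, as in \cite{Ad1}, the quotient $H(M)$ of $H^*(BO)$ by the ideal of those $z$ such that $\int_Mzy=0$ for all $y\in H^*(BO)$. This ideal is stable under the squares, because $\int_M\sq(z)\,y=\int_M v\,z\,\sq^{-1}(y)$. The algebra $H(M)$ satisfies Poincar\'e duality in dimension $n$, we have $\int\sq^ix=\int v_ix$ in it, and $v_i=0$ for $i>n/2$. It is zero exactly when all Stiefel--Whitney numbers of $M$ vanish.

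\begin{lemma}\label{lem:key}
Let $H=H(M)$ with $\dim M=n$, and let $N\subset H$ be as in Lemma~\ref{lem:R}. Suppose that $N$ contains every $v_i$, $i\ge0$, and that $\int xy=0$ for all $x,y\in N$. Suppose also that one of the following holds:
\begin{enumerate}[(a)]
\item $n<4d$;
\item $N=H^{\le a}=H^{<n-a}$ for some $a<2d$.
\end{enumerate}
Then $H=0$.
\end{lemma}

\begin{proof}
Since $1=v_0\in N$, we have $R\subset N$. Call $w_i$ \emph{large} if $d\le i<2d$, and set
$$P=R+\sum_{d\le i<2d}R\,w_i .$$
Let $R^+$ be the part of $R$ of positive degree, and $J$ the ideal of $H$ generated by $R^+$.

\smallskip
\emph{Step 1: $P\subset N$, and $H$ is generated by the $w_i$ with $i<2d$.}
A large $w_i$ is the sum of $\sq^{i-d}v_d\in N$ and of decomposable monomials, by (\ref{eq:gen}). Each of these monomials has at most one large factor, of degree less than $i$. By induction $w_i\in N$, so $P\subset N$.

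Next, $v_{2^s}=0$ whenever $2^s\ge2d$. In case (a) this is because $2^s>n/2$, and in case (b) because $v_{2^s}\in N$. By (\ref{eq:gen}), each $w_i$ with $i\ge2d$ is a polynomial in lower classes.

\smallskip
\emph{Step 2: $H^{<3d/2}\subset R+Rw_d$ and $H^{<3d}\subset P+w_dP$.}
Let $0<k<d/2$. The class $\sq^{d/2}w_{d/2+k}$ lies in $R$. It is congruent to $w_{d+k}$ modulo decomposables, since $\binom{d/2+k-1}{d/2}$ is odd. The decomposables of degree $d+k$ lie in $R\cdot H^{<d+k}$. The first inclusion follows by induction on the degree. A monomial of degree less than $3d$ in $w_1,\dots,w_{2d-1}$ has at most two large factors. If it has two, one of them has degree less than $3d/2$. This gives the second inclusion.

\smallskip
\emph{Step 3: if $w_i$ is large, then $\sq^dw_i+w_dw_i\in J+N$.}
This is clear for $i=d$. For $d<i<2d$, formula (\ref{eq:wu}) shows that $\sq^dw_i+w_dw_i$ is a multiple of $w_{i+d}$ modulo $J$. So it suffices to prove $w_{2d+k}\in J+N$ for $0<k<d$. We have
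$$w_{2d}=v_d^2+\sum_{s<d}\sq^sv_{2d-s}\in v_d^2+N .$$
The class $\sq^k(v_d^2)$ is zero for $k$ odd, and equals $(\sq^{k/2}v_d)^2$ for $k$ even. As $\sq^{k/2}v_d$ has degree strictly between $d$ and $3d/2$, it lies in $J$ by Step~2. Thus $\sq^kw_{2d}\in J+N$. By (\ref{eq:wu}), $\sq^kw_{2d}\in w_{2d+k}+J$, and the claim follows.

\smallskip
\emph{Step 4: $\int r\,w_d\,xy=0$ for all $r\in R$ and all large $x=w_i$, $y=w_j$.}
Suppose not, and choose a counterexample with $r$ homogeneous of maximal degree. Then $|r|<d$. In case (a) this follows from $|r|\le n-3d$. In case (b) it holds because $rw_d$ is a non-zero element of $N=H^{\le a}$.

The class $v_d+w_d$ lies in $R$, and $\int N\cdot N=0$. Hence
$$\int r\,w_d\,xy=\int v_d\cdot rxy=\int\sq^d(rxy).$$
Expand by the Cartan formula. A term $\sq^\alpha r\cdot\sq^\beta x\cdot\sq^\gamma y$ with $\alpha,\beta,\gamma<d$ lies in $(RN)\cdot N$ and has integral zero. Moreover $\sq^dr=0$, because $|r|<d$. We are left with
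\begin{equation}\label{eq:two}
\int r\,w_d\,xy=\int r\,\sq^d(x)\,y+\int r\,x\,\sq^d(y).
\end{equation}
By Steps 2 and 3, $\sq^dx+w_dx$ is a sum of elements of $N$ and of elements $r'w_dw_l$, with $r'\in R^+$ and $w_l$ large. After multiplication by $ry$, the former have integral zero because $\int N\cdot N=0$. The latter have integral zero by the maximality of $|r|$. So the first term on the right of (\ref{eq:two}) equals $\int r\,w_d\,xy$. By symmetry, so does the second. Their sum is zero, a contradiction.

Together with $\int N\cdot N=0$, this proves
\begin{equation}\label{eq:PP}
\int w_d\,xy=0\qquad\text{for all }x,y\in P.
\end{equation}

\smallskip
\emph{Step 5: conclusion.}
In case (a), a monomial of degree $n$ in $w_1,\dots,w_{2d-1}$ has at most three large factors. If it has at most two, it lies in $P\cdot P$. If it has three, one of them has degree less than $3d/2$, and by Step~2 the monomial lies in $P\cdot P+w_dP\cdot P$. In both cases its integral is zero, so $H=0$.

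In case (b), we have $N=P$, since $N$ is spanned by monomials of degree less than $2d$. By duality, the orthogonal of $N=H^{\le a}$ is $H^{<n-a}=N$. So (\ref{eq:PP}) says that $w_d\in R$. Then $v_d\in R$, and Lemma~\ref{lem:R} applied with $2d$ in place of $d$ gives $H^{<2d}\subset R$. By Step~1, $H=R\subset N$. Thus $\int$ vanishes on $H\cdot H$, and $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
In each dimension there are finitely many Wu numbers of level $d$, and they are additive under disjoint union. By linear algebra, it suffices to show that the numbers in (1) and (2) vanish on any closed manifold $M$ whose Wu numbers of level $d$ all vanish.

Let $N\subset H(M)$ be spanned by the classes $\theta(v_i)$, for all words $\theta$ of level $d$ and all $i\ge0$. It is stable under the letters, it contains the Wu classes, and $\int N\cdot N=0$ by hypothesis. Lemma~\ref{lem:R} gives $w_{i_1}\cdots w_{i_k}v_i\in N$, which proves (1). Lemma~\ref{lem:key}(a) proves (2). The numbers extend by Proposition~\ref{prop:invariance}, and injectivity follows from Thom's theorem.
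\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
As $\cL(\ov p,e)\le2\ov p\le\ov t-\ov p$ for all $e$, the perversity $\ov p$ is of every level. So the first assertion follows from Theorem~\ref{thm:range}.

By Thom's splitting of $MO$ \cite{Th}, there are homogeneous classes $z_\omega\in H^*(BO)$ such that
$$\fN_n(Y)\to\bigoplus_\omega H_{n-|z_\omega|}(Y),\qquad [M,f]\mapsto\big(f_*(z_\omega(M)\cap[M])\big)_\omega,$$
is a natural isomorphism. Apply Lemma~\ref{lem:R}, for all $d$, to the span of the classes $\theta(v_0)$ in $H^*(BO)$. It shows that this span is all of $H^*(BO)$. Choose, once and for all, a sum of words $\Theta_\omega$ with $z_\omega=\Theta_\omega(v_0)$.

For a closed $\ov p$-duality space $X$, the functional
$$y\mapsto\int_X y\cdot\Theta_\omega(v_0(X))$$
on $H^*(X)$ is a class in $H_{n-|z_\omega|}(X)$. Here we use that $H^*_{\ov p}(X)$ is a module over $H^*(X)$. If $f\colon X\to Y$ extends over a $\ov p$-duality space with boundary $X$, the image of this class under $f_*$ vanishes, by the argument of Proposition~\ref{prop:invariance}. We obtain a natural map $\Omega^{\ov p}_n(Y)\to\bigoplus_\omega H_{n-|z_\omega|}(Y)$ which extends the isomorphism above.
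\end{proof}

\begin{corollary}\label{cor:bundle}
Let $E$ be the total space of a smooth bundle over a closed manifold, with fibre a closed $m$-manifold $L$. If $H^i(L)=0$ for $m/3\le i\le2m/3$, then $E$ is a boundary.
\end{corollary}

\begin{proof}
The fibrewise cone on $E$ is a $\ov p$-duality space with boundary $E$, for $\ov p(c)=\lfloor(c-2)/3\rfloor$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%
\section{Isolated singularities}\label{sec:isolated}

When the base in Corollary~\ref{cor:bundle} is a point, the second case of Lemma~\ref{lem:key} gives a better constant.

\begin{theorem}\label{thm:fivehalves}
Let $M$ be a closed PL $m$-manifold with $H^i(M)=0$ for $a<i<m-a$. Suppose that there is a power of two $d$ with
$$a<2d\qquad\text{and}\qquad m>2a+d/2 .$$
Then all Stiefel--Whitney numbers of $M$ vanish. In particular, a closed smooth $m$-manifold with $H^i(M)=0$ for $2m/5\le i\le m/2$ is a boundary.
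\end{theorem}

\begin{proof}
Let $H=H(M)$ and $N=H^{\le a}=H^{<m-a}$. As $2a<m$, we have $\int N\cdot N=0$. As $m/2<m-a$, the space $N$ contains all Wu classes. An operator of degree $e\le d/2$ sends $N$ into degrees at most $a+d/2<m-a$, so it preserves $N$. Lemma~\ref{lem:key}(b) gives $H=0$.

For the last assertion, let $a$ be the largest integer less than $2m/5$. By Poincar\'e duality, $H^i(M)=0$ for $a<i<m-a$. If $a\ge1$, let $d$ be the largest power of two with $d\le a$; then $m>5a/2\ge2a+d/2$. If $a=0$, take $d=1$.
\end{proof}

\begin{corollary}
Let $W$ be an $(m+1)$-dimensional pseudomanifold with isolated singularities, whose boundary is a manifold $M$. If each link $L$ satisfies $H^i(L)=0$ for $2m/5\le i\le m/2$, then all Stiefel--Whitney numbers of $M$ vanish.
\end{corollary}

\begin{proof}
Removing open cones around the singular points gives a PL bordism from $M$ to the union of the links. Apply Theorem~\ref{thm:fivehalves} to each link.
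\end{proof}

\begin{example}
The Wu manifold $SU(3)/SO(3)$ has $w_2w_3\ne0$, and its cohomology lies in degrees $0,2,3,5$. Here $a=d=2$ and $m=5a/2=2a+d/2$. So the strict inequality in Theorem~\ref{thm:fivehalves} and the constant $2/5$ cannot be improved.
\end{example}

%%%%%%%%%%%%%%%%%%%%
\section{Examples in dimension $4d$}\label{sec:examples}

This section shows that Theorems~\ref{thm:range} and~\ref{thm:third} are optimal, in the sense of the next statement.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}[(1)]
\item Let $d=1$, $2$ or $4$. If $\ov p(3d+1)\ge d$, the number $w_d^4$ does not extend to $\ov p$-duality spaces, and $\fN_{4d}\to\Omega^{\ov p}_{4d}$ is not injective.
\item For every $d$, there is a closed $4d$-manifold which does not bound and whose Wu numbers of level $d$ all vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\K$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, of real dimension $d$. On $S^d\times S^d=\K P^1\times\K P^1$, let $\gamma_1,\gamma_2$ be the two Hopf bundles, with top Stiefel--Whitney classes $x,y$. Let $E_d$ be the $\K$-projective bundle of $\zeta=\gamma_1\oplus\gamma_2\oplus\K$. Let $\lambda$ be its tautological line bundle and $t=w_d(\lambda)$. Then
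$$H^*(E_d)=\F_2[x,y,t]/\big(x^2,\ y^2,\ t(t+x)(t+y)\big).$$
The tangent bundle is stably $\Hom_\K(\lambda,\zeta)-\Hom_\K(\lambda,\lambda)$. The second bundle has rank $d$ and a nowhere zero section, so its total Stiefel--Whitney class is $1$. Hence
$$w(E_d)=(1+t)(1+t+x)(1+t+y),\qquad w_d^4=(t+x+y)^4=t^4=t^2xy\ne0 .$$

Projection to the second sphere makes $E_d$ a bundle over $S^d$. Its fibre $L$ is a $\K P^2$-bundle over $S^d$, of dimension $3d$, with cohomology only in degrees $0,d,2d,3d$. The fibrewise cone has boundary $E_d$ and one singular stratum, of codimension $3d+1$ and link $L$. It is a $\ov p$-duality space when $\ov p(3d+1)\ge d$.

(2) Let $M=(E_1)^d$. It does not bound, because $\fN_*$ is a domain. In the commutative Hopf algebra $H_*(BO)$, the coproduct of the class of $M$ is the $d$-th power of the coproduct of the class of $E_1$. So $H(M)$ is concentrated in degrees divisible by $d$, and every letter of level $d$ acts on it by zero. The only Wu number left is $\int v_{2d}^2$. This is the Euler characteristic mod~$2$, which vanishes since $\chi(E_1)=0$.
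\end{proof}

For $d=1,2,4$, the largest perversity of level $d$ satisfies $\ov p(3d+1)=d$. For these values the range $n<4d$ in Theorem~\ref{thm:range} is therefore exact. The links in (1) have no cohomology in the \emph{open} middle third. So the closed interval in Corollary~\ref{cor:bundle} cannot be replaced by the open one.

%%%%%%%%%%%%%%%%%%%%
\section{Steenrod squares across a long gap}\label{sec:crossing}

If $3\ov p\le\ov t$, all the squares lift to endomorphisms of $H^*_{\ov p}$ on $\ov p$-duality spaces. We now show that no larger slope will do, even if one allows only singularities of very high codimension.

\begin{theorem}\label{thm:crossing}
Let $0<\varepsilon<1/6$. There are closed smooth manifolds $L$, of arbitrarily large dimension $m$, such that
\begin{enumerate}[(1)]
\item $H^i(L)=0$ for $(\frac13+\varepsilon)m\le i\le(\frac23-\varepsilon)m$;
\item some Steenrod square sends a class of degree below this interval to a non-zero class of degree above it.
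\end{enumerate}
Consequently, if $\liminf\ov p(c)/c>1/3$, there are $\ov p$-duality spaces $X$ with isolated singularities, of arbitrarily large dimension, such that the image of $H^*_{\ov p}(X)$ in the cohomology of the regular part is not stable under the squares.
\end{theorem}

The proof needs an approximate solution of the Hopf invariant one problem.

\begin{proposition}\label{prop:hopf}
For every $\delta>0$ there is a constant $C$ with the following property. For each large power of two $d$, there is a finite spectrum $Y$ whose cells have dimensions in $[0,C]\cup[(1-\delta)d-C,\,d]$, and such that $\sq^d\colon H^0(Y)\to H^d(Y)$ is non-zero.
\end{proposition}

For $\delta=1/8$, such spectra come from M.~Mahowald's work on the elements $\eta_j$ \cite{Ma}. We use extended powers as he does, in the style of \cite{BMMS}. We then discard their lower cells by means of a vanishing line, a technique familiar from \cite{HS}.

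Let $\mathcal A$ be the Steenrod algebra, and write $D_2Z=(Z\wedge Z)_{hC_2}$. For a spectrum $E$, set
$$F^dE=\Tot\,\tau_{\ge d}\big(E\wedge H\F_2^{\wedge(\bullet+1)}\big).$$
This is the analogue for $H\F_2$ of the construction of \cite{GIKR}. If $E$ is finite, $F^dE$ maps to the $2$-completion of $E$. Its homotopy spectral sequence starts from the groups $\Ext^{s,u}_{\mathcal A}(H^*E,\F_2)$ with $u\ge d$, placed in degree $u-s$. The Whitehead tower and $\Tot$ are lax symmetric monoidal. So the multiplication $D_2S^0\to S^0$ lifts, after completion, to a map $D_2F^dS^0\to F^{2d}S^0$.

\begin{lemma}\label{lem:mahowald}
For each $d\ge2$ there are a finite spectrum $Z_d$, with cells in dimensions $1$ to $d-1$, and a map $f_d\colon Z_d\to S^0$ such that
\begin{enumerate}[(1)]
\item after completion, $f_d$ lifts to $F^dS^0$;
\item $\sq^d$ is non-zero on the bottom class $\iota$ of the cone $C_d$ of $f_d$.
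\end{enumerate}
\end{lemma}

\begin{proof}
Take for $f_2$ the Hopf map $\eta$. It lifts to $F^2S^0$, because the groups $\Ext^{s,u}_{\mathcal A}(\F_2,\F_2)$ with $u\le1$ all lie in degree $u-s=0$. Given $f_d$, let $Z_{2d}=S^1_+\wedge_{C_2}(Z_d\wedge Z_d)$, and let $f_{2d}$ be the composite
$$Z_{2d}\subset D_2Z_d\xrightarrow{D_2f_d}D_2S^0\to S^0 .$$
The bounds on the cells and property (1) are inherited from $f_d$.

For (2), let $Q(z)\in H^{2|z|}(D_2Z)$ be the external square of a class $z\in H^*(Z)$, and let $t$ generate $H^1(BC_2)$. For $0<i\le d$, the class $\sq^i\iota$ comes from a class $\Sigma z_i\in H^i(\Sigma Z_d)$, and $z_d\ne0$. Since $H^{>d}(C_d)=0$, the standard formula for the squares of an external square gives
$$\sq^{2d}Q(\iota)=Q(\sq^d\iota)+\sum_{0<i<d}\epsilon_i\,t^{2d-2i}\,Q(\sq^i\iota),\qquad\epsilon_i\in\F_2 .$$

Let $C'$ be the cone of $Z_{2d}\to D_2S^0$. The null-homotopy of $Z_d\to S^0\to C_d$ gives a map $\phi\colon C'\to D_2C_d$. It extends the inclusion of $D_2S^0$ and covers the canonical map $\Sigma Z_{2d}\to\Sigma D_2Z_d\to D_2\Sigma Z_d$. The latter pulls $Q(\Sigma z)$ back to $\Sigma(t\,Q(z))$. As $t^2=0$ on $Z_{2d}$, the class $\sq^{2d}\phi^*Q(\iota)$ is the image of $\Sigma(t\,Q(z_d))\ne0$ under $H^{2d}(\Sigma Z_{2d})\to H^{2d}(C')$. This map is injective, because $D_2f_d$ is zero in cohomology.

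Finally, $D_2S^0\to S^0$ induces a map $C'\to C_{2d}$. It pulls the bottom class back to $\phi^*Q(\iota)$, the only non-zero class in $H^0(C')$. This proves (2) for $f_{2d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
We may assume $\delta<1$. By S.~Mitchell \cite{Mi}, for each $k$ there is a non-trivial finite $2$-torsion spectrum $T$ whose cohomology is free over the subalgebra $\mathcal A(k)$. Shift it so that its bottom cell $S^0\to T$ has dimension $0$ and is non-zero in homology. For $k$ large, the vanishing theorem of D.~Anderson and D.~Davis \cite{AD} gives a constant $C$ such that
$$\Ext^{s,u}_{\mathcal A}(H^*T,\F_2)=0\qquad\text{for }s>\delta u+C .$$
Enlarge $C$ so that $\dim T\le C$. A non-zero group with $u\ge d$ has $u-s\ge(1-\delta)d-C$. So $F^dT$ has no homotopy in degrees less than $b=(1-\delta)d-C$.

By Lemma~\ref{lem:mahowald}(1), the composite $Z_d\to S^0\to T$ factors through $F^dT$. It is therefore null on the subcomplex $Z'\subset Z_d$ formed by the cells of dimension less than $b$, and it extends to a map $Z_d/Z'\to T$. Let $Y$ be the cone of this map. Its cells are in the required dimensions. There is a map $C_d\to Y$ extending $S^0\to T$, and for $d$ large it is onto on $H^0$. By Lemma~\ref{lem:mahowald}(2), $\sq^d$ is non-zero on $H^0(Y)$.
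\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Choose $\delta<3\varepsilon$ and take $Y$ from Proposition~\ref{prop:hopf}. By Freudenthal's theorem, $\Sigma^{d+2}Y$ is the suspension spectrum of a finite $(d+1)$-connected complex $K$ of dimension $2d+2$.

We use C.~T.~C.~Wall's embedding theorem \cite{Wa}. It says that a $(2k-l+1)$-connected map from a finite $k$-dimensional complex to an $l$-manifold, with $k\le l-3$, is homotopic to a homotopy equivalence onto a compact submanifold of codimension zero. With $k=2d+2$ and $l=3d+3$, it gives such a submanifold $U\subset S^{3d+3}$ with $U\simeq K$. Let $L=\partial U$, of dimension $m=3d+2$.

By Mayer--Vietoris and Alexander duality,
$$H^i(L)\cong H^i(K)\oplus H_{m-i}(K)\qquad(0<i<m),$$
the first summand being embedded by restriction. The reduced cohomology of $K$ lies in the degrees
$$[d+2,\ d+2+C]\ \cup\ [(2-\delta)d+2-C,\ 2d+2].$$
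So $L$ has no cohomology strictly between $(1+\delta)d+C+2$ and $(2-\delta)d-C$. For $d$ large this proves (1). Property (2) holds because $\sq^d\colon H^{d+2}(K)\to H^{2d+2}(K)$ is non-zero.

For the last assertion, choose $\varepsilon$ such that $\ov p(m+1)\ge(\frac13+\varepsilon)m$ for all large $m$. By (1), the suspension $X$ of $L$ is a $\ov p$-duality space. The image of $H^*_{\ov p}(X)$ in $H^*(L)$ consists of the classes of degree at most $\ov p(m+1)<m/2$. By (2), it is not stable under the squares.
\end{proof}

\end{document}
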